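\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{leftmargin=*,label=(\roman*),align=left}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\rti}{{}^{\rho}\widetilde{\R}}
\newcommand{\gsf}{{}^{\rho}\mathcal{GC}^{\infty}}
\newcommand{\cinfty}{\mathcal{C}^{\infty}}
\newcommand{\sint}[1]{\langle#1\rangle}
\newcommand{\fcmp}{\Subset_{\mathrm{f}}}
\newcommand{\ra}{\longrightarrow}
\newcommand{\bj}{\bar{\jmath}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The sheaf property of generalized smooth functions]
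{Gluing generalized smooth functions: a short proof of the sheaf property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sheaf property on which Giordano, Kunzinger and
Vernaeve base their topos of generalized functions: on a domain with a
functionally compact exhaustion, generalized smooth functions satisfying the
dynamic compatibility condition glue to a generalized smooth function. On a
functionally compact set, the glued function is given by one explicit sum over a
lattice of infinitesimal mesh. At each point this sum has $2^{n}$ terms, and the
compatibility condition applies to each of them as it stands. No regularization
and no uniform compatibility estimate are needed. Finally, we deduce that
glueable families form a concrete site once their arrows are suitably redefined,
and we show that some change of definition is necessary.
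\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: gluing over infinitesimal domains}

Generalized smooth functions (GSF) are maps between sets of generalized points
that are defined by nets of ordinary smooth functions, \cite{GKV15,GKV}. They
include Schwartz distributions and Colombeau generalized functions, and they can
be composed. However, being a GSF is not a local property. The function $i$ that
equals $1$ at the infinitesimals and $0$ elsewhere is locally constant in the
sharp topology, but it violates the intermediate value theorem for GSF,
\cite[Ex.~76]{GKV}.

Giordano, Kunzinger and Vernaeve found the missing hypothesis. Their
\emph{dynamic compatibility condition} (DCC) asks that local sections $f_{j}$
remain moderate and compatible when the index $j$ varies with the parameter
$\eps$ of the nets. Their main theorem, \cite[Thm.~85]{GKV}, states that under
the DCC the sections glue, over any cover by strongly internal sets of a domain
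having a functionally compact exhaustion.\footnote{All numbers and comparisons
refer to the arXiv version of \cite{GKV} of January 2021.} It is the analytic
basis of their topos. The only proof we know of is the original one, which has
four stages:
\begin{enumerate}[label=(\alph*)]
\item\label{st:a} A cover of a functionally compact set has an invertible
Lebesgue number, \cite[Lem.~79, 80]{GKV}.
\item\label{st:b} The cover is replaced by one indexed by generalized points, and
the DCC is converted into an estimate that is uniform over all pairs of new
indices, \cite[Lem.~84]{GKV}.
\item\label{st:c} On a larger functionally compact set, the sections are patched
into a discontinuous net, which is then mollified. The width of the mollifier is
chosen by a diagonal argument, so that the jumps remain negligible after any
number of differentiations, \cite[Lem.~83]{GKV}.
\item\label{st:d} The resulting functions are glued along the exhaustion,
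\cite[Thm.~77]{GKV}, following Vernaeve, \cite[Prop.~3.13]{Ver}.
\end{enumerate}

Our purpose is to show that stages \ref{st:b} and \ref{st:c}, the core of this
proof, can be replaced by the formula
\[
F_{\eps}(y)=\sum_{z}\theta\Bigl(\frac{y}{r_{\eps}}-z\Bigr)f_{j(\eps,z),\eps}(y),
\]
where the translates of $\theta$ by $z\in\Z^{n}$ form a partition of unity and
$4r_{\eps}$ is a Lebesgue number. At a generalized point $[x_{\eps}]$, only the
$2^{n}$ corners of the lattice cell containing $x_{\eps}$ contribute. Following
one corner as $\eps$ varies gives an $\eps$-dependent index, and the DCC is a
statement about exactly such indices. The verification thus reduces to the
Leibniz rule. We also shorten stages \ref{st:a} and \ref{st:d}. The outcome,
Thm.~\ref{thm:sheaf}, contains \cite[Thm.~85]{GKV} and has slightly weaker
hypotheses.

Several ingredients are due to others. Lem.~\ref{lem:Leb} is a form of
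\cite[Lem.~80]{GKV}. Lem.~\ref{lem:nbd} and its proof are those of
\cite[Lem.~3.12]{Ver}, adapted to relative interiors. Gluing along an exhaustion
by cut-offs is also Vernaeve's idea; we replace his normalized partition of unity
by the classical product formula, see e.g.~\cite[Thm.~2.13]{Rud}. Attaching a
local function to each cube of a decomposition goes back to Whitney, \cite{Whi},
and lattice partitions of unity are standard, \cite[Sec.~1.4]{Hor}. In Colombeau
theory, a lattice of negligible mesh is used in \cite{OV} to interpolate the
values of an internal function, without control of derivatives.

Sec.~\ref{sec:prelim} recalls the definitions, and Sec.~\ref{sec:sheaf} contains
the entire proof of the sheaf property. In Sec.~\ref{sec:topos} we derive the
categorical conclusions of \cite[Sec.~9]{GKV}. We prove these for an amended
category, because with the original definition they fail, see
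Rem.~\ref{rem:amend}. Our proofs use no result from the papers cited above.

\section{Generalized points and generalized smooth functions}\label{sec:prelim}

Let $I:=(0,1]$ and fix a net $(\rho_{\eps})\in(0,1]^{I}$ with $\rho_{\eps}\to0$
as $\eps\to0^{+}$. We write $\forall^{0}\eps$ for ``for all sufficiently small
$\eps$''. On $\R^{n}$ we use the maximum norm, with distance $d$ and open balls
$B_{r}(a)$. None of the following notions depends on the choice of norm.

\begin{defn}\label{def:points}~
\begin{enumerate}
\item A net $(x_{\eps})$ in $\R^{n}$ is \emph{moderate} if
$\exists N\in\N\,\forall^{0}\eps:\ |x_{\eps}|\le\rho_{\eps}^{-N}$, and
\emph{negligible} if
$\forall m\in\N\,\forall^{0}\eps:\ |x_{\eps}|\le\rho_{\eps}^{m}$. The classes
$[x_{\eps}]$ of moderate nets modulo negligible ones form $\rti^{n}$.
\item Let $A_{\eps}\subseteq\R^{n}$. The \emph{internal set} $[A_{\eps}]$
consists of the points of which some representative satisfies
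$\forall^{0}\eps:\ x_{\eps}\in A_{\eps}$. The \emph{strongly internal set}
$\sint{A_{\eps}}$ consists of the points of which every representative does so.
\item In the \emph{sharp topology}, the sets $[B_{\rho_{\eps}^{m}}(a_{\eps})]$,
$m\in\N$, form a neighborhood base at $[a_{\eps}]$.
\item A set $K\subseteq X\subseteq\rti^{n}$ is \emph{functionally compact},
written $K\fcmp X$, if $K=[K_{\eps}]$, where all $K_{\eps}$ are compact and
$\exists N\in\N\,\forall^{0}\eps:\ K_{\eps}\subseteq B_{\rho_{\eps}^{-N}}(0)$.
\end{enumerate}
\end{defn}

For a non-empty functionally compact set $K$, the notation $K=[K_{\eps}]$ will
always refer to such a net, with all $K_{\eps}\ne\emptyset$. Then every choice of
$a_{\eps}\in K_{\eps}$ defines a point of $K$. Taking nearest points, we see that
\begin{equation}\label{eq:member}
[x_{\eps}]\in K\iff(d(x_{\eps},K_{\eps}))\text{ is negligible}.
\end{equation}
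In particular, $K$ is closed under \emph{interleaving}: if $[x_{\eps}]$,
$[a_{\eps}]\in K$ and $y_{\eps}\in\{x_{\eps},a_{\eps}\}$ for all $\eps$, then
$[y_{\eps}]\in K$.

\begin{defn}\label{def:GSF}
Let $X\subseteq\rti^{n}$, $Y\subseteq\rti^{d}$ and $f:X\ra Y$. A net
$f_{\eps}\in\cinfty(\Omega_{\eps},\R^{d})$, with $\Omega_{\eps}\subseteq\R^{n}$
open, \emph{defines} $f$ if $X\subseteq\sint{\Omega_{\eps}}$ and, for every
representative $(x_{\eps})$ of every $x\in X$:
\begin{enumerate}
\item $(\partial^{\alpha}f_{\eps}(x_{\eps}))$ is moderate for all
$\alpha\in\N^{n}$.
\item $f(x)=[f_{\eps}(x_{\eps})]$.
\end{enumerate}
If such a net exists, $f$ is a \emph{generalized smooth function}, and we write
$f\in\gsf(X,Y)$.
\end{defn}

\begin{defn}\label{def:exh}
A \emph{functionally compact exhaustion} of $X\subseteq\rti^{n}$ is a sequence of
sets $K_{q}\fcmp X$, $q\in\N$, with union $X$, such that each $K_{q}$ lies in the
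sharp interior of $K_{q+1}$ relative to $X$.
\end{defn}

This includes the case where interiors are taken in $\rti^{n}$,
cf.~\cite[Def.~78]{GKV}.

\section{Sheaf properties}\label{sec:sheaf}

We first find the mesh of the lattice. We then state the DCC, glue on one
functionally compact set, and pass to an exhaustion.

\subsection{The Lebesgue number}

\begin{lem}\label{lem:Leb}
Let $\emptyset\ne K=[K_{\eps}]\fcmp\bigcup_{j\in J}\sint{A_{j\eps}}$. Then
\[
\exists m\in\N\,\forall^{0}\eps\,\forall a\in K_{\eps}\,\exists j\in J:\
B_{\rho_{\eps}^{m}}(a)\subseteq A_{j\eps}.
\]
\end{lem}

\begin{proof}
Otherwise there are a strictly decreasing sequence $\eps_{m}\to0$ and points
$a_{\eps_{m}}\in K_{\eps_{m}}$ such that the ball of radius $\rho_{\eps_{m}}^{m}$
about $a_{\eps_{m}}$ lies in no $A_{j\eps_{m}}$. Choose any
$a_{\eps}\in K_{\eps}$ for the remaining $\eps$, and take $j$ with
$[a_{\eps}]\in\sint{A_{j\eps}}$. Move each $a_{\eps_{m}}$ by less than
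$\rho_{\eps_{m}}^{m}$ to a point outside $A_{j\eps_{m}}$. The new net still
represents $[a_{\eps}]$, which contradicts $[a_{\eps}]\in\sint{A_{j\eps}}$.
\end{proof}

\subsection{The dynamic compatibility condition}

\begin{defn}\label{def:DCC}
Let $X\subseteq\bigcup_{j\in J}U_{j}\subseteq\rti^{n}$, where $J$ is any set and
each $U_{j}$ is strongly internal. A map $f:X\ra\rti^{d}$ \emph{satisfies the DCC
on} $K\fcmp X$ if there are representatives $U_{j}=\sint{U_{j\eps}}$ and nets
$f_{j\eps}\in\cinfty(\Omega_{j\eps},\R^{d})$ defining $f|_{U_{j}\cap K}$ with the
following property. For all $\bj=(j_{\eps})$, $\bar{h}=(h_{\eps})\in J^{I}$,
writing $U_{\bj}:=\sint{U_{j_{\eps},\eps}}$, we have:
\begin{enumerate}[label=(\alph*)]
\item\label{DCC:mod} $(\partial^{\alpha}f_{j_{\eps},\eps}(x_{\eps}))$ is moderate
whenever $[x_{\eps}]\in K\cap U_{\bj}$ and $\alpha\in\N^{n}$.
\item\label{DCC:eq}
$[f_{j_{\eps},\eps}(x_{\eps})]=[f_{h_{\eps},\eps}(x_{\eps})]$ whenever
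$[x_{\eps}]\in K\cap U_{\bj}\cap U_{\bar{h}}$.
\end{enumerate}
It \emph{satisfies the DCC on the cover} $(U_{j})_{j\in J}$ if it does so on every
$K\fcmp X$.
\end{defn}

\begin{rem}\label{rem:DCC}~
\begin{enumerate}
\item In \cite[Def.~81]{GKV}, the net $(f_{j\eps})$ has to define $f$ on all of
$U_{j}\cap X$. Such a net also defines $f|_{U_{j}\cap K}$, so the condition used
there implies ours.
\item\label{rem:nec} If a net $(f_{\eps})$ defines $f|_{K}$, then the DCC holds on
$K$ with $f_{j\eps}:=f_{\eps}$.
\end{enumerate}
\end{rem}

\subsection{Proof of the sheaf property}

Take a smooth function $b\ge0$ with compact support in $(-1,1)^{n}$ that is
positive on $[-\frac12,\frac12]^{n}$, and set
\[
\theta:=\frac{b}{\sum_{z\in\Z^{n}}b(\,\cdot-z)},\qquad
\theta_{r,z}(y):=\theta\Bigl(\frac{y}{r}-z\Bigr)\quad(r>0,\ z\in\Z^{n}).
\]
For each $r$, these functions form a locally finite partition of unity on
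$\R^{n}$, with
\begin{equation}\label{eq:theta}
\supp\theta_{r,z}\subseteq B_{r}(rz),\qquad
|\partial^{\alpha}\theta_{r,z}|\le C_{\alpha}r^{-|\alpha|}.
\end{equation}
Near a point $y$ they all vanish, except possibly those with
$z=\lfloor y/r\rfloor+v$, $v\in\{0,1\}^{n}$, where the integer part is taken
componentwise.

\begin{lem}\label{lem:glue}
If $f$ satisfies the DCC on $K=[K_{\eps}]\ne\emptyset$, then $f|_{K}$ is defined
by a net $F_{\eps}\in\cinfty(\R^{n},\R^{d})$.
\end{lem}

\begin{proof}
Set $A_{j\eps}:=U_{j\eps}\cap\Omega_{j\eps}$. Since
$U_{j}\cap K\subseteq\sint{A_{j\eps}}$, Lem.~\ref{lem:Leb} applies. Take $m$ from
that lemma and set $r_{\eps}:=\rho_{\eps}^{m}/4$. Let $Z_{\eps}$ be the set of
those $z\in\Z^{n}$ for which $B_{2r_{\eps}}(r_{\eps}z)\subseteq A_{j\eps}$ for
some $j$, and choose one such index $j(\eps,z)$. Define
\begin{equation}\label{eq:F}
F_{\eps}:=\sum_{z\in Z_{\eps}}\theta_{r_{\eps},z}\cdot f_{j(\eps,z),\eps}.
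\end{equation}
By \eqref{eq:theta}, each summand extends by zero to a smooth function on
$\R^{n}$, and the sum is locally finite.

Let $(x_{\eps})$ be any representative of $x\in K$. For $v\in\{0,1\}^{n}$ put
$z_{\eps}^{v}:=\lfloor x_{\eps}/r_{\eps}\rfloor+v$, so that
$|r_{\eps}z_{\eps}^{v}-x_{\eps}|\le r_{\eps}$. For $\eps$ small there is
$a_{\eps}\in K_{\eps}$ with $|x_{\eps}-a_{\eps}|\le r_{\eps}$, and hence
\[
B_{r_{\eps}}(x_{\eps})\subseteq B_{2r_{\eps}}(r_{\eps}z_{\eps}^{v})
\subseteq B_{4r_{\eps}}(a_{\eps}).
\]
By the second inclusion and the choice of $m$, we have
$z_{\eps}^{v}\in Z_{\eps}$ for $\eps$ small. Set
$j_{\eps}^{v}:=j(\eps,z_{\eps}^{v})$ for these $\eps$, and choose
$j_{\eps}^{v}\in J$ arbitrarily otherwise. By the first inclusion,
$x\in U_{\bj^{v}}$, where $\bj^{v}:=(j_{\eps}^{v})$. Moreover, for $\eps$ small,
\begin{equation}\label{eq:local}
F_{\eps}=\sum_{v\in\{0,1\}^{n}}\theta_{r_{\eps},z_{\eps}^{v}}\cdot
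f_{j_{\eps}^{v},\eps}\qquad\text{near }x_{\eps}.
\end{equation}
The Leibniz rule, \eqref{eq:theta} and Def.~\ref{def:DCC}.\ref{DCC:mod} show that
every $(\partial^{\alpha}F_{\eps}(x_{\eps}))$ is moderate. Now take $h\in J$ with
$x\in U_{h}$. Def.~\ref{def:DCC}.\ref{DCC:eq}, applied to $\bj^{v}$ and the
constant index $h$, gives $[f_{j_{\eps}^{v},\eps}(x_{\eps})]=f(x)$ for each $v$.
The $2^{n}$ weights in \eqref{eq:local} are non-negative with sum $1$, so
$[F_{\eps}(x_{\eps})]=f(x)$.
\end{proof}

To pass to an exhaustion, we need room for a cut-off between $K_{q}$ and
$K_{q+1}$.

\begin{lem}[{cf.~\cite[Lem.~3.12]{Ver}}]\label{lem:nbd}
Let the non-empty sets $K_{q}=[K_{q\eps}]$ form a functionally compact exhaustion
of $X$. For each $q$ there is $m_{q}\in\N$ such that every $[x_{\eps}]\in X$ with
$d(x_{\eps},K_{q\eps})\le\rho_{\eps}^{m_{q}}$ for all $\eps$ belongs to $K_{q+1}$.
\end{lem}

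\begin{proof}
Otherwise, for each $m\in\N$ there are $[x_{\eps}^{m}]\in X\setminus K_{q+1}$ and
$a_{\eps}^{m}\in K_{q\eps}$ with $|x_{\eps}^{m}-a_{\eps}^{m}|\le\rho_{\eps}^{m}$.
By \eqref{eq:member}, there is $k_{m}\in\N$ such that
$d(x_{\eps}^{m},K_{q+1,\eps})>\rho_{\eps}^{k_{m}}$ on a set $S_{m}\subseteq I$
accumulating at $0$. We may take the $S_{m}$ pairwise disjoint: choose a strictly
decreasing null sequence by drawing each term from one $S_{m}$, using every $m$
infinitely often, and keep in $S_{m}$ only the terms drawn from it.

Choose $a_{\eps}\in K_{q\eps}$ with $a_{\eps}=a_{\eps}^{m}$ on each $S_{m}$. Set
$y_{\eps}^{m}:=x_{\eps}^{m}$ on $S_{m}$ and $y_{\eps}^{m}:=a_{\eps}$ elsewhere.
Then $[y_{\eps}^{m}]\in X$, by interleaving in a sufficiently large $K_{N}$, and
$[y_{\eps}^{m}]\notin K_{q+1}$, by \eqref{eq:member}. But
$|y_{\eps}^{m}-a_{\eps}|\le\rho_{\eps}^{m}$, so these points converge sharply to
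$[a_{\eps}]\in K_{q}$. This contradicts Def.~\ref{def:exh}.
\end{proof}

\begin{thm}\label{thm:sheaf}
Let $X\subseteq\rti^{n}$ admit a functionally compact exhaustion, let
$Y\subseteq\rti^{d}$, and let $(U_{j})_{j\in J}$ be a cover of $X$ by strongly
internal sets. A map $f:X\ra Y$ belongs to $\gsf(X,Y)$ if and only if it satisfies
the DCC on this cover.
\end{thm}

\begin{proof}
Necessity is Rem.~\ref{rem:DCC}.\ref{rem:nec}. For sufficiency, we may assume that
$X$ and all members $K_{q}=[K_{q\eps}]$ of the exhaustion are non-empty. By
Lem.~\ref{lem:glue}, $f|_{K_{q}}$ is defined by a net
$F_{q\eps}\in\cinfty(\R^{n},\R^{d})$. With $m_{q}$ from Lem.~\ref{lem:nbd} and
$r:=\rho_{\eps}^{m_{q}}/3$, let $\chi_{q\eps}$ be the sum of those $\theta_{r,z}$
for which $d(rz,K_{q\eps})\le2r$. By \eqref{eq:theta}, $\chi_{q\eps}$ equals $1$
within distance $r$ of $K_{q\eps}$, it is supported within distance $3r$ of
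$K_{q\eps}$, and $(\sup|\partial^{\alpha}\chi_{q\eps}|)$ is moderate for all $q$,
$\alpha$. Set
\[
\psi_{q\eps}:=\chi_{q\eps}\prod_{p<q}(1-\chi_{p\eps}),\qquad
F_{\eps}:=\sum_{q\le1/\eps}\psi_{q\eps}\cdot F_{q+1,\eps}
\in\cinfty(\R^{n},\R^{d}).
\]

Let $(x_{\eps})$ be any representative of $x\in X$, say $x\in K_{N}$. For $\eps$
small, $\chi_{N\eps}=1$ near $x_{\eps}$. There we have $\psi_{q\eps}=0$ for $q>N$,
and $\sum_{q\le N}\psi_{q\eps}=1-\prod_{q\le N}(1-\chi_{q\eps})=1$. Hence, for
$\eps$ small,
\begin{equation}\label{eq:diff}
F_{\eps}=F_{N\eps}+\sum_{q\le N}\psi_{q\eps}\cdot(F_{q+1,\eps}-F_{N\eps})
\qquad\text{near }x_{\eps}.
\end{equation}
Fix $q\le N$. Let $y_{\eps}:=x_{\eps}$ if $x_{\eps}\in\supp\chi_{q\eps}$, and let
$y_{\eps}$ be any point of $K_{q\eps}$ otherwise. Then $[y_{\eps}]\in K_{N}$ by
interleaving, and so $[y_{\eps}]\in K_{q+1}$ by Lem.~\ref{lem:nbd}. Therefore
$F_{q+1,\eps}-F_{N\eps}$ has negligible value and moderate derivatives at
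$y_{\eps}$. For each $\eps$, either $x_{\eps}=y_{\eps}$ or $\psi_{q\eps}$ vanishes
near $x_{\eps}$. Thus the $q$-th term of the sum in \eqref{eq:diff} has negligible
value and moderate derivatives at $x_{\eps}$. It follows that all
$(\partial^{\alpha}F_{\eps}(x_{\eps}))$ are moderate and that
$[F_{\eps}(x_{\eps})]=[F_{N\eps}(x_{\eps})]=f(x)$, i.e.~$(F_{\eps})$ defines $f$.
\end{proof}

\section{The Grothendieck topos}\label{sec:topos}

\subsection{The category of glueable families}

We record three consequences of Sec.~\ref{sec:sheaf}.

First, Lem.~\ref{lem:Leb} for a one-point set shows that
$[x_{\eps}]\in\sint{A_{\eps}}$ if and only if
$\exists m\,\forall^{0}\eps:\ B_{\rho_{\eps}^{m}}(x_{\eps})\subseteq A_{\eps}$.
Hence strongly internal sets are open and form a base of the sharp topology.
Moreover, $\sint{A_{\eps}}$ has the functionally compact exhaustion given by
\[
K_{q\eps}:=\{y\in\R^{n}\mid|y|\le\rho_{\eps}^{-q},\
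B_{\rho_{\eps}^{q}}(y)\subseteq A_{\eps}\}.
\]

Second, every GSF is sharply continuous. Indeed, if $(f_{\eps})$ defines $f$ and
$k\in\N$, then each point $[x_{\eps}]$ of the domain lies in the open set
$\sint{\{y\in\Omega_{\eps}\mid
|f_{\eps}(y)-f_{\eps}(x_{\eps})|<\rho_{\eps}^{k}\}}$.

Third, by Lem.~\ref{lem:glue} and Rem.~\ref{rem:DCC}.\ref{rem:nec}, a map $f$ on
$U=\bigcup_{j}U_{j}$ satisfies the DCC on $(U_{j})_{j\in J}$ if and only if
\begin{equation}\label{eq:intrinsic}
f|_{K}\text{ is a GSF for every }K\fcmp U.
\end{equation}
This condition depends only on $U$ and not on the cover.

\begin{defn}\label{def:G}
An object of the category $\G$ is a non-empty family
$\mathcal{X}=(U_{j})_{j\in J}$ of strongly internal subsets of one space
$\rti^{n}$, $n\in\N$. We give $|\mathcal{X}|:=\{(x,j)\mid j\in J,\ x\in U_{j}\}$
the disjoint union topology. An arrow from $\mathcal{X}$ to
$\mathcal{Y}=(V_{h})_{h\in H}$ is a continuous map
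\[
|\mathcal{X}|\ra|\mathcal{Y}|,\qquad(x,j)\mapsto(f(x),\alpha(x,j)),
\]
where $f:\bigcup_{j}U_{j}\ra\bigcup_{h}V_{h}$ satisfies the DCC on
$(U_{j})_{j\in J}$.
\end{defn}

To see that arrows compose, let $f$, $g$ be the first components of consecutive
arrows and let $\emptyset\ne K=[K_{\eps}]\fcmp\bigcup_{j}U_{j}$. Take a net
$(F_{\eps})$ defining $f|_{K}$ as in Lem.~\ref{lem:glue}. Evaluation at maximum
points shows that $(\max_{K_{\eps}}|F_{\eps}|)$ is moderate, so
$f(K)=[F_{\eps}(K_{\eps})]$ is functionally compact. If $(G_{\eps})$ defines
$g|_{f(K)}$ as in Lem.~\ref{lem:glue}, then $(G_{\eps}\circ F_{\eps})$ defines
$(g\circ f)|_{K}$ by the chain rule. Hence $g\circ f$ satisfies
\eqref{eq:intrinsic}.

\subsection{The concrete site}

We use the covers of \cite[Def.~94]{GKV}. Each of them is a family that repeats a
single arrow, and we identify it with this arrow.

\begin{defn}\label{def:cover}
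A \emph{cover} of $\mathcal{E}=(W_{e})_{e\in E}$ is an arrow
\[
\gamma:\mathcal{D}=(D_{j})_{j\in J}\ra\mathcal{E},\qquad
\gamma(x,j)=(x,\delta(j)),
\]
where $\delta:J\ra E$ is surjective and $W_{e}=\bigcup_{\delta(j)=e}D_{j}$ for all
$e\in E$.
\end{defn}

For covers consisting of one arrow, being a \emph{concrete site}
(see \cite{BH}, \cite[Def.~100]{GKV}) means the following:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} There is a terminal object $\mathbf{1}$, and the functor
$\G(\mathbf{1},-)$ is faithful and sends covers to surjections.
\item\label{S2} For every cover $\gamma:\mathcal{D}\ra\mathcal{E}$ and every arrow
$\eta:\mathcal{C}\ra\mathcal{E}$, there is a cover $\gamma'$ of $\mathcal{C}$ such
that $\eta\circ\gamma'$ factors through $\gamma$.
\item\label{S3} Each $\G(-,\mathcal{Y})$ is a sheaf. That is, an arrow
$\phi:\mathcal{D}\ra\mathcal{Y}$ factors uniquely through a cover
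$\gamma:\mathcal{D}\ra\mathcal{E}$ whenever it is \emph{compatible}, in the sense
that $\gamma\circ u=\gamma\circ u'$ implies $\phi\circ u=\phi\circ u'$.
\end{enumerate}

\begin{thm}\label{thm:site}
With these covers, $\G$ is a concrete site. The category of strongly internal sets
and GSF embeds fully faithfully into the category of sheaves on $\G$.
\end{thm}

\begin{proof}
\ref{S1}: The one-member family $\mathbf{1}:=(\rti^{0})$ is terminal, and the
arrows $\mathbf{1}\ra\mathcal{X}$ are the points of $|\mathcal{X}|$. By
definition, arrows are maps of these sets and covers are surjective.

\ref{S2}: Write $\mathcal{C}=(V_{c})_{c\in C}$ and let $g$ be the first component
of $\eta$. Consider the triples $(c,j,B)$ such that $B\subseteq V_{c}$ is strongly
internal, possibly empty, and
$\eta(B\times\{c\})\subseteq D_{j}\times\{\delta(j)\}$. The open sets
$D_{j}\times\{\delta(j)\}$ cover $|\mathcal{E}|$ and $\eta$ is continuous. So the
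sets $B$, indexed by these triples, give a cover $\gamma'$ of $\mathcal{C}$ with
index map $(c,j,B)\mapsto c$. The required factorization is
$(x,(c,j,B))\mapsto(g(x),j)$, which is an arrow by \eqref{eq:intrinsic}.

\ref{S3}: Taking for $u$, $u'$ points of $|\mathcal{D}|$, we see that $\phi$ is
constant on the fibers of $\gamma$. Since $\gamma$ is an open continuous
surjection, $\phi=\bar{\phi}\circ\gamma$ for a unique map $\bar{\phi}$, and this
map is continuous. It has the same first component as $\phi$, so it is an arrow by
\eqref{eq:intrinsic}.

Finally, strongly internal sets admit exhaustions and GSF are continuous. By
Thm.~\ref{thm:sheaf}, the arrows $(U)\ra(V)$ between one-member families are
therefore exactly the elements of $\gsf(U,V)$. The last claim now follows from
\ref{S3} and the Yoneda lemma.
\end{proof}

The proof is unchanged if the cardinality of the index sets is bounded by a fixed
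cardinal not smaller than the number of strongly internal sets. The site is then
essentially small, and its sheaves form a Grothendieck topos.

\begin{rem}\label{rem:amend}
Every arrow in the sense of \cite[Def.~92]{GKV} induces an arrow of $\G$. Apart
from the form of the DCC (Rem.~\ref{rem:DCC}), that definition differs from ours
in two respects. Each of them prevents the site from being concrete.
\begin{enumerate}
\item There, an arrow includes a map $\alpha:J\ra H$, independent of $x$. Let
$\mathcal{Y}:=(\rti)_{h\in\{0,1\}}$. The two arrows $(\emptyset)\ra\mathcal{Y}$
then agree on points, so \ref{S1} fails. Excluding empty members does not help.
Indeed, cover $(\rti)$ by the sets $D_{x}:=x+\sint{B_{\rho_{\eps}}(0)}$,
$x\in\rti$, and include $D_{x}$ in the member of $\mathcal{Y}$ with index $i(x)$,
where $i$ is the function from the introduction. Intersecting sets receive the
same index, so this arrow is now compatible. It does not factor through $(\rti)$,
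because $i$ is not constant.

\item Condition (ii.b) of that definition also requires that $U_{\bj}\cap K$ be
mapped into $V_{\alpha\circ\bj}$ for all $\bj\in J^{I}$. This makes \ref{S3} fail.
For $e\in\N$, let $W_{e}:=\rti$ and $V_{e}:=\sint{B_{\rho_{\eps}^{e}}(0)}$, and
cover $W_{e}$ by the sets $D_{(e,x)}:=x+V_{e}$, $x\in\rti$. The zero maps
$D_{(e,x)}\ra V_{e}$ form a compatible arrow. They meet the requirement when the
sets are represented by balls, since $D_{\bj}\ne\emptyset$ forces the first
component of $j_{\eps}$ to be bounded for $\eps$ small. A factorization would
consist of the zero maps $W_{e}\ra V_{e}$. However, for any representatives and
each $e$,
\[
\forall^{0}\eps:\quad B_{1}(0)\subseteq W_{e\eps}\quad\text{and}\quad
B_{2\rho_{\eps}^{e}}(0)\not\subseteq V_{e\eps}.
\]
Otherwise some bounded net would give a point outside $W_{e}$, or $V_{e}$ would
contain a point equal to $\rho_{\eps}^{e}$ on a set accumulating at $0$ and to $0$
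elsewhere. If $\bar{e}=(e_{\eps})$ tends to infinity slowly enough, we thus get
$0\in W_{\bar{e}}$ and $0\notin V_{\bar{e}}$. The requirement fails for $K=\{0\}$.
\end{enumerate}
These examples concern \cite[Thm.~98, 101]{GKV}. They do not affect
\cite[Thm.~85]{GKV}, which follows from Thm.~\ref{thm:sheaf} exactly as stated
there.
\end{rem}

\section{Conclusions and future perspectives}

The DCC controls any fixed finite number of $\eps$-dependent indices. It can
therefore be used directly with a partition of unity whose multiplicity is bounded
independently of $\eps$ and whose derivatives are moderate. A lattice at the scale
of the Lebesgue number has both properties, and this is why \eqref{eq:F} needs no
further smoothing.

On domains with a functionally compact exhaustion, Thm.~\ref{thm:sheaf} shows that
Def.~\ref{def:DCC} is equivalent to the DCC of \cite{GKV}. An arbitrary union of
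strongly internal sets need not have such an exhaustion, and we have not decided
whether Thm.~\ref{thm:site} remains true if the arrows of $\G$ are required to
satisfy the DCC in its original form.

\end{document}
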